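\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Nilpotent subalgebras of free Lie algebras over commutative rings.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

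\begin{quotation}
\noindent
ABSTRACT: By a theorem of Shirshov and Witt, a nilpotent subalgebra of a
free Lie algebra over a field has dimension at most one. We determine what
happens when the scalars are extended from the field to a commutative
algebra: every nilpotent Lie algebra occurs. It follows that the rational
homotopy groups of any simply connected finite complex are detected by maps
into function spaces with target $S^3\vee S^3$. We also show that
``nilpotent'' cannot be replaced by ``locally nilpotent.''
\end{quotation}

\section{Introduction.}

We begin with some facts about subalgebras of free Lie algebras. Fix a field
$k$ and let $L$ be the free Lie algebra over $k$ on two generators $x$ and
$y$. Shirshov \cite{Shirshov} and Witt \cite{Witt} proved that every
subalgebra of a free Lie algebra over $k$ is free. In particular, two
elements commute only if they are linearly dependent.

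Now let $R$ be a commutative $k$-algebra. The free Lie algebra over $R$ on
$x$ and $y$ is $L\otimes R$, with the bracket
\[
[a\otimes r,\,b\otimes s]=[a,b]\otimes rs .
\]
If $R$ is reduced then $L\otimes R$ lies in a product of free Lie algebras
over fields, so its nilpotent subalgebras are abelian. Nilpotent scalars
give more. For example, $x\otimes t$ and $y\otimes t$ generate a free
nilpotent Lie algebra of class $c$ when $R=k[t]/(t^{c+1})$. It is less clear
whether one can impose other relations. To make an element of $L\otimes R$
vanish we must set all of its coefficients equal to zero, and this might
force relations that do not follow from the intended one. Thus we have the
following question: which finite-dimensional Lie algebras over $k$ can be
embedded in a free Lie algebra over a commutative $k$-algebra?

With matrix algebras in place of free Lie algebras, this kind of question
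goes back to Malcev. In that setting the evident necessary conditions are
not sufficient in general (Amitsur \cite{Amitsur}, Small \cite{Small}), but
nilpotent associative algebras have embeddings by triangular matrices
(Bergman \cite{Bergman}). These results and the Shirshov--Witt theorem are
the closest earlier work known to us. We do not know of a printed statement
of the question for free Lie algebras. Our first main result answers it, with
no restriction on the dimension or the characteristic.

\begin{theorem}\label{main}
A Lie algebra $\fa$ over $k$ is nilpotent of class at most $c$ if and only if
it is isomorphic to a subalgebra of $L\otimes\fm$ for some commutative
non-unital $k$-algebra $\fm$ with $\fm^{c+1}=0$. If $\fa$ is
finite-dimensional then $\fm$ can be chosen finite-dimensional.
\end{theorem}

The $j$-th term of the lower central series of $L\otimes R$ is spanned by Lie
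words of length at least $j$, whereas a finite-dimensional subspace involves
only words of bounded length. The same is true for any number of generators.
Taking $R=k\oplus\fm$ in the theorem, we therefore have

\begin{corollary}\label{finite}
A finite-dimensional Lie algebra over $k$ embeds in a free Lie algebra over
some commutative $k$-algebra if and only if it is nilpotent.
\end{corollary}

The question also arises in topology. Spanier--Whitehead duality
\cite{Spanier} implies that a nonzero stable homotopy class of a finite
complex $X$ is detected by a stable map from $X\wedge W$ to a sphere, for a
suitable finite complex $W$. Equivalently, it is detected by a map from $X$
to a function spectrum with the sphere as target. The unstable analogue is
false even rationally, since triple Whitehead products are rationally zero in
the null component of $\Map_*(W,S^r)$. With $S^3\vee S^3$ in place of $S^r$,
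the rational homotopy Lie algebra of this component is the part of
$L\otimes\widetilde H^*(W;\Q)$ in positive degrees. Our second main result
says that this target is enough.

\begin{theorem}\label{top}
Let $X$ be a simply connected finite complex and let $n\geq2$. There are a
finite complex $W$ and a map
\[
X\longrightarrow \Map_*(W,S^3\vee S^3)
\]
which is injective on $\pi_i\otimes\Q$ for $2\leq i\leq n$.
\end{theorem}

Let $\fn_m$ be the Lie algebra of strictly upper triangular matrices over $k$
with rows and columns numbered $0,\ldots,m$, and let $\fn_\infty$ be the
union of the $\fn_m$. Every finitely generated subalgebra of $\fn_\infty$ is
covered by Theorem \ref{main}. The embeddings cannot be assembled into one.

\begin{theorem}\label{infinite}
The Lie algebra $\fn_\infty$ does not embed in a free Lie algebra over any
commutative $k$-algebra.
\end{theorem}

Our method for Theorem \ref{main} is to reduce to the algebras $\fn_m$ and to
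embed these by induction on $m$. The inductive step needs a vector in a free
module that is annihilated by a copy of a free Lie algebra. We produce it by
a weighted dimension count of the kind introduced by Golod and Shafarevich
\cite{GS}. The count succeeds because a free Lie algebra on $q$ generators
has about $q^d/d$ basis elements of length $d$, and $\sum 1/d$ diverges along
every arithmetic progression.

Here is the plan of the paper. Section \ref{chains} introduces the notion of
a chain and reduces Theorem \ref{main} to the existence of long chains.
Section \ref{vectors} contains the dimension count. In Section
\ref{construction} we construct the chains and finish the proof of Theorem
\ref{main}. Theorem \ref{top} is proved in Section \ref{spaces} and Theorem
\ref{infinite} in Section \ref{last}.

\section{Chains and triangular matrices.}\label{chains}

From now on a {\it ring} is a commutative unital $k$-algebra, and tensor
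products are over $k$. If $u_i\in V_i\otimes R$, we write
$u_1\otimes\cdots\otimes u_m$ for the element of
$V_1\otimes\cdots\otimes V_m\otimes R$ obtained by multiplying the
coefficients in $R$. Multilinear operations on the $V_i$ are extended to the
$u_i$ in the same way.

\subsection{Rings of coefficients.}

\begin{definition}
Let $I$ be a finite set. A {\it multilinear ring} on $I$ is a ring
$R=\bigoplus_{S\subseteq I}R_S$ such that $R_\emptyset=k$, and such that
$R_SR_{S'}$ is contained in $R_{S\cup S'}$ when $S$ and $S'$ are disjoint and
is zero otherwise.
\end{definition}

The following lemma converts a solution of linear equations into a solution
of bilinear equations with coefficients in a ring.

\begin{lemma}\label{taut}
Let $V_i$, $i\in I$, be finite-dimensional vector spaces. Suppose that linear
maps $\mu_{ij}:V_i\otimes V_j\to M_{ij}$ are given for certain pairs of
distinct indices, and that $\xi\in\bigotimes_{i\in I}V_i$ is annihilated by
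each $\mu_{ij}$, applied to the factors $i$ and $j$. Then there are a
finite-dimensional multilinear ring $R$ on $I$ with $R_{\{i\}}=V_i^*$,
elements $u_i\in V_i\otimes R_{\{i\}}$, and a linear map $\lambda:R\to k$,
such that
\[
\mu_{ij}(u_i,u_j)=0\quad\mbox{and}\quad
(1\otimes\lambda)\Bigl(\bigotimes_{i\in I}u_i\Bigr)=\xi ,
\]
and $\lambda$ vanishes on $R_S$ for $S\neq I$.
\end{lemma}

\begin{proof}
Give $k\oplus V_i^*$ the ring structure in which $V_i^*$ has square zero, and
let $u_i\in V_i\otimes V_i^*$ correspond to the identity map. Let $R$ be the
quotient of $\bigotimes_i(k\oplus V_i^*)$ by the ideal generated by the
coefficients of the $\mu_{ij}(u_i,u_j)$. This ideal is homogeneous for the
decomposition by subsets. Its component for the subset $I$ is spanned by the
functionals on $\bigotimes V_i$ that factor through one of the $\mu_{ij}$.
Evaluation at $\xi$ vanishes on these, and so defines $\lambda$.
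\end{proof}

\subsection{Chains.}

Given elements $u_1,\ldots,u_m$ of a Lie algebra and integers
$0\leq i<j\leq m$, put
\[
u_{ij}=[u_{i+1},[u_{i+2},\ldots,[u_{j-1},u_j]\ldots]] .
\]
In particular $u_{j-1,j}=u_j$.

\begin{definition}
The sequence $u_1,\ldots,u_m$ is a {\it chain of length $m$} if
\begin{equation}\label{far}
[u_i,u_j]=0\quad\mbox{whenever $j\geq i+2$}
\end{equation}
and $u_{0m}\neq0$.
\end{definition}

\begin{example}
The matrix units $E_{01},E_{12},\ldots,E_{m-1,m}$ form a chain in $\fn_m$,
and for this chain $u_{ij}=E_{ij}$. The sequence $x,y,x$ is a chain of length
3 in $L$. There is no chain of length 4 in $L$: its terms would be nonzero,
and the relations $[u_3,u_1]=[u_1,u_4]=[u_4,u_2]=0$ would make them all
proportional.
\end{example}

For any sequence satisfying (\ref{far}) we have
\begin{equation}\label{assoc}
[u_{ij},u_{jl}]=u_{il},\qquad [u_{ij},u_{hl}]=0\quad\mbox{if $j<h$}.
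\end{equation}
The second formula is immediate. The first is the definition when $j=i+1$.
For larger $j-i$ it follows by induction from the Jacobi identity, because
$u_{i+1}$ then commutes with $u_{jl}$.

We write $(i,j]$ for the set $\{i+1,\ldots,j\}$.

\begin{lemma}\label{embed}
Suppose that $L\otimes R'$ contains a chain of length $m$ for some ring $R'$.
Then there are a finite-dimensional multilinear ring $R$ on $\{1,\ldots,m\}$
and a chain with $u_i\in L\otimes R_{\{i\}}$. The map
\[
\fn_m\longrightarrow L\otimes R,\qquad
E_{ij}\longmapsto u_{ij}\in L\otimes R_{(i,j]}
\]
is an injective homomorphism.
\end{lemma}

\begin{proof}
Let $u'_1,\ldots,u'_m$ be the given chain, and choose a linear functional
$\rho$ on $R'$ with $(1\otimes\rho)u'_{0m}\neq0$. The tensor
\[
\xi=(1\otimes\rho)(u'_1\otimes\cdots\otimes u'_m)
\]
lies in $V_1\otimes\cdots\otimes V_m$ for some finite-dimensional subspaces
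$V_i$ of $L$. It is annihilated by the bracket of the factors $i$ and $j$ for
$j\geq i+2$, but not by the iterated bracket of all $m$ factors. Lemma
\ref{taut} now gives $R$ and the $u_i$.

If the sets $(i,j]$ and $(h,l]$ meet then $[u_{ij},u_{hl}]=0$, since $R$ is
multilinear, and $[E_{ij},E_{hl}]=0$ as well. The remaining relations of
$\fn_m$ are (\ref{assoc}). By (\ref{assoc}), $u_{0m}$ is an iterated bracket
involving any given $u_{ij}$, so the $u_{ij}$ are nonzero. They lie in
different summands, and are therefore independent.
\end{proof}

\subsection{Reduction to triangular matrices.}

The next lemma combines Birkhoff's representation of a nilpotent Lie algebra
\cite{Birkhoff} with a triangular embedding of the kind studied by Bergman
\cite{Bergman}. We include a proof because we need to know where the matrix
entries lie.

\begin{lemma}\label{triangular}
If $\fa$ is nilpotent of class at most $c$, there are a multilinear ring $R'$
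on $\{1,\ldots,c\}$ and an injective homomorphism
\[
\fa\longrightarrow\fn_c\otimes R',\qquad
a\longmapsto\sum_{i<j}E_{ij}\otimes a_{ij},
\]
with $a_{ij}\in R'_{(i,j]}$. If $\fa$ is finite-dimensional then so is $R'$.
\end{lemma}

\begin{proof}
Let $J$ be the augmentation ideal of the enveloping algebra $U\fa$. Choose an
ordered basis of $\fa$ adapted to the lower central series, and give weight
$j$ to a basis element that lies in the $j$-th term but not the next. The
Poincar\'e--Birkhoff--Witt monomials of total weight greater than $c$ span a
subspace that contains $J^{c+1}$ and meets $\fa$ in zero. Hence $\fa$ acts
faithfully on $U\fa/J^{c+1}$. Write this vector space as
$G_0\oplus\cdots\oplus G_c$, in such a way that
$G_0\oplus\cdots\oplus G_j=J^{c-j}/J^{c+1}$. An element $a$ then acts by a
block matrix with entries $a_{ij}\in\Hom(G_j,G_i)$, $i<j$.

A subset $S$ of $\{1,\ldots,c\}$ is the union of its maximal intervals
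$(i,j]$. Let $R'_S$ be the tensor product of the corresponding spaces
$\Hom(G_j,G_i)$. To multiply elements of $R'_S$ and $R'_{S'}$ with $S$ and
$S'$ disjoint, arrange all the factors in the order of their intervals and
compose those whose intervals are adjacent. The result does not depend on the
order or grouping of the elements being multiplied. Thus $R'$ is a
multilinear ring, and the product of $a_{ij}$ and $b_{jl}$ in $R'$ is their
composite. This proves the lemma.
\end{proof}

\section{Invariant vectors in a free module.}\label{vectors}

For a finite set $X$ let $T(X)$ be the free associative algebra on $X$, and
let $L(X)\subset T(X)$ be the free Lie algebra. Since $T(X)$ has no zero
divisors, no nonzero element of it is annihilated by a nonzero element of
$L(X)$. In this section we show that such vectors exist in abundance after a
change of scalars.

\begin{proposition}\label{invariant}
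Let $w\in T(X)$ be a nonzero element without constant term. There are a
finite set $Y$, a ring $R$, an algebra homomorphism
$\phi:T(X)\to T(Y)\otimes R$, and an element $e\in T(Y)\otimes R$, such that
\begin{description}
\item[\rm(a)] $\phi(x)\in L(Y)\otimes R$ and $\phi(x)e=0$ for each $x\in X$;
\item[\rm(b)] $\phi(w)\otimes e\neq0$ in $T(Y)\otimes T(Y)\otimes R$.
\end{description}
\end{proposition}

Before the proof we look at the simplest case.

\begin{example}
Let $w$ be a single letter $x$, and let $Y=\{a,b\}$. The tensor
\[
\xi=[a,b]\otimes1-a\otimes b+b\otimes a\ \in\ L(Y)\otimes T(Y)
\]
is nonzero and is annihilated by multiplication. Lemma \ref{taut} turns it
into a pair of elements $\phi(x)$ and $e$ with the required properties.
\end{example}

For a word of length $n$ we need a tensor in $L(Y)^{\otimes n}\otimes T(Y)$
satisfying $n$ such conditions at once. We also need to know that it survives
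when its first $n$ factors are multiplied together. We will look for it in
subspaces of $L(Y)$ that are large enough for the first purpose and sparse
enough for the second.

Let $Y=\{z_0,\ldots,z_n\}$ with $n\geq1$, put $q=n+1$, and grade $T(Y)$ by
word length. The {\it size} of a finite-dimensional graded subspace
$V=\bigoplus V^d$ is
\[
s(V)=\sum_d q^{-d}\dim V^d .
\]

\begin{lemma}\label{sparse}
There are finite-dimensional graded subspaces $V_1,\ldots,V_n$ of $L(Y)$ with
$s(V_i)>n$, and bases $B_i$ of the $V_i$, such that the products
\[
b_{\sigma(1)}b_{\sigma(2)}\cdots b_{\sigma(n)}
\qquad(\sigma\in\Sigma_n,\ b_i\in B_i)
\]
are linearly independent in $T(Y)$.
\end{lemma}

\begin{proof}
Order the letters by their subscripts, and order words of equal length
lexicographically. The {\it leading word} of a nonzero homogeneous element is
the least word that occurs in it. The leading word of a product is the
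concatenation of the leading words.

We use two standard facts about Lyndon words \cite{Reutenauer}. Each Lyndon
word $\ell$ is the leading word of a homogeneous Lie element $P_\ell$, and the
number of Lyndon words of length $d$ is $q^d/d+O(q^{d/2})$. A Lyndon word that
contains $z_0$ begins with $z_0$, and at most $(q-1)^d$ words avoid $z_0$. So
for large $d$ at least $q^d/2d$ Lyndon words of length $d$ begin with $z_0$.
For such a word $\ell$ and for $1\leq i\leq n$, the leading word of
$[P_\ell,z_i]$ is $\ell z_i$, because all words of $z_iP_\ell$ begin with a
letter greater than $z_0$. Let $B_i^d$ be the set of these elements
$[P_\ell,z_i]$ of length $d$. For large $d$ their span has size at least
$1/(2qd)$.

Now choose finite sets $D_1,\ldots,D_n$ of positive integers, in this order.
Let
\[
N_i=1+\sum_{j<i}\max D_j ,
\]
and let $D_i$ consist of so many multiples of $N_i$ that the span $V_i$ of
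$B_i=\bigcup_{d\in D_i}B_i^d$ has size greater than $n$. This is possible
because the harmonic series diverges.

It suffices to show that the leading word of
$b_{\sigma(1)}\cdots b_{\sigma(n)}$ determines $\sigma$ and the $b_i$. Let
$d_i$ be the length of $b_i$. The total length $d_1+\cdots+d_n$ determines
$d_n$, since $d_n$ is a multiple of $N_n$ and the other terms add up to less
than $N_n$. In the same way it determines $d_{n-1},\ldots,d_1$. The last
letter of the word is $z_{\sigma(n)}$, which determines $\sigma(n)$. The last
$d_{\sigma(n)}$ letters then determine $b_{\sigma(n)}$. Remove them and
continue.
\end{proof}

\begin{lemma}\label{count}
With $V_1,\ldots,V_n$ as in Lemma \ref{sparse}, there is a nonzero tensor
\[
\xi\in V_1\otimes\cdots\otimes V_n\otimes T(Y)
\]
which is annihilated by each of the maps
\[
\mu_i(a_1\otimes\cdots\otimes a_n\otimes b)=
a_1\otimes\cdots\otimes\widehat{a_i}\otimes\cdots\otimes a_n\otimes a_ib .
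\]
\end{lemma}

\begin{proof}
The $\mu_i$ preserve total length. Put $s=s(V_1)\cdots s(V_n)$. For large $N$
the part of total length $N$ has dimension $q^Ns$ in the source, and
dimension $q^Ns/s(V_i)$ in the target of $\mu_i$. Since
$\sum_i 1/s(V_i)<1$, the common kernel is nonzero.
\end{proof}

\noindent{\bf Proof of Proposition \ref{invariant}.}
Choose a word $x_1\cdots x_n$ that occurs in $w$; its letters need not be
distinct. Take $Y$, the $V_i$ and $\xi$ as above, and choose a
finite-dimensional subspace $V_0$ of $T(Y)$ that can serve as the last factor
for $\xi$. Lemma \ref{taut} gives a multilinear ring $R$ on $\{0,\ldots,n\}$,
a functional $\lambda$, and elements $y_i\in V_i\otimes R_{\{i\}}$ and
$e\in V_0\otimes R_{\{0\}}$ with $y_ie=0$. Define
\[
\phi(x)=\sum_{\{i\,|\,x_i=x\}}y_i .
\]
Then (a) holds.

The component of $\phi(w)$ with coefficients in $R_{\{1,\ldots,n\}}$ is
$f(y_1,\ldots,y_n)$, where
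\begin{equation}\label{polar}
f(y_1,\ldots,y_n)=\sum_{\sigma\in\Sigma_n}
\gamma_\sigma\,y_{\sigma(1)}\cdots y_{\sigma(n)}
\end{equation}
and $\gamma_\sigma$ is the coefficient of $x_{\sigma(1)}\cdots x_{\sigma(n)}$
in $w$. At least one $\gamma_\sigma$ is nonzero, so by Lemma \ref{sparse} the
linear map $f:V_1\otimes\cdots\otimes V_n\to T(Y)$ is injective. Applying
$\lambda$ to $\phi(w)\otimes e$ gives $(f\otimes1)\xi$, which is nonzero.
This proves (b). \qed

\section{The construction of chains.}\label{construction}

We can now show that $L\otimes R$ contains arbitrarily long chains. For the
induction it is convenient to carry along one more element.

\begin{proposition}\label{long}
For each $m\geq1$ there are a finite set $X$, a ring $R$, elements
$u_1,\ldots,u_m$ of $L(X)\otimes R$, and an element $p$ of $T(X)\otimes R$,
such that
\begin{description}
\item[\rm(a)] $[u_i,u_j]=0$ for $j\geq i+2$;
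\item[\rm(b)] $u_ip=0$ for $i<m$;
\item[\rm(c)] $u_1u_2\cdots u_mp\neq0$.
\end{description}
\end{proposition}

Observe that (b) gives $u_i(ap)=[u_i,a]p$ for all $a$ and all $i<m$.
Consequently
\begin{equation}\label{product}
u_1u_2\cdots u_mp=u_{0m}\,p ,
\end{equation}
so the $u_i$ form a chain.

The proof uses the adjoint action. Let $v$ be a letter not in $Y$. Since
$T(Y)$ is the enveloping algebra of $L(Y)$, it acts on $L(Y\cup\{v\})$. We
denote this action by $*$. Thus $z*a=[z,a]$ for $z\in L(Y)$.

\begin{lemma}\label{adjoint}
The map $T(Y)\otimes T(Y)\to T(Y\cup\{v\})$ that takes $a\otimes b$ to
$(a*v)b$ is injective.
\end{lemma}

\begin{proof}
If $a$ and $b$ are words, then $(a*v)b$ is the word $avb$ plus a combination
of words in which $v$ occupies an earlier position.
\end{proof}

\noindent{\bf Proof of Proposition \ref{long}.}
For $m=1$, take $u_1$ to be a generator and $p=1$. Suppose the data have been
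constructed for $m$, and put $w=u_1\cdots u_mp$. Choose a linear functional
$\rho$ on $R$ such that $w_0=(1\otimes\rho)w$ is nonzero. Apply Proposition
\ref{invariant} to $w_0$, obtaining $Y$, a ring $R''$, and $\phi$ and $e$. Put
$R'=R''\otimes R$ and extend $\phi$ to an $R$-linear map
$T(X)\otimes R\to T(Y)\otimes R'$. Then
\begin{equation}\label{nonzero}
\phi(w)\otimes e\neq0,
\end{equation}
because $\rho$ takes this element to $\phi(w_0)\otimes e$.

The new data have alphabet $Y\cup\{v\}$ and ring $R'$, and are given by
\[
u'_i=\phi(u_i)\quad(i\leq m),\qquad u'_{m+1}=\phi(p)*v,\qquad p'=e .
\]
The only new cases of (a) are those with $j=m+1$ and $i<m$, and for these
\[
[u'_i,u'_{m+1}]=\phi(u_ip)*v=0 .
\]
Condition (b) holds because $u_i$ has no constant term and $\phi(x)e=0$ for
every letter $x$ of $X$. We may therefore apply (\ref{product}) to the new
data, and we find
\[
u'_1\cdots u'_{m+1}p'=u'_{0,m+1}\,e
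=\bigl(\phi(u_1\cdots u_mp)*v\bigr)e=\bigl(\phi(w)*v\bigr)e .
\]
This is nonzero by (\ref{nonzero}) and Lemma \ref{adjoint}. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{main}.}
If $\fm^{c+1}=0$ then $L\otimes\fm$ is nilpotent of class at most $c$, and so
are its subalgebras.

For the converse, recall that the elements $(\ad x)^iy$, $i\geq0$, freely
generate a subalgebra of $L$ (this is Lazard elimination; see
\cite{Reutenauer}). Hence every $L(X)$ embeds in $L$, and Proposition
\ref{long} shows that the hypothesis of Lemma \ref{embed} holds for every
$m$. Take $m=c$, and let $R$ and the $u_{ij}$ be given by that lemma. Let $R'$
and the $a_{ij}$ be given by Lemma \ref{triangular}. The composite
\[
\fa\longrightarrow\fn_c\otimes R'\longrightarrow L\otimes R\otimes R',
\qquad a\longmapsto\sum_{i<j}u_{ij}\otimes a_{ij}
\]
is an injective homomorphism. Its image lies in $L\otimes\fm$, where
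\[
\fm=\bigoplus_{\emptyset\neq S\subseteq\{1,\ldots,c\}}R_S\otimes R'_S .
\]
Among any $c+1$ nonempty subsets of $\{1,\ldots,c\}$ there are two that meet,
so $\fm^{c+1}=0$. If $\fa$ is finite-dimensional then so are $R'$ and $\fm$.
\qed

\medskip

The theorem allows us to identify all the Lie algebras that can play the role
of $L$.

\begin{corollary}\label{identity}
For a Lie algebra $\fg$ over $k$ the following are equivalent.
\begin{description}
\item[\rm(a)] Every nilpotent Lie algebra over $k$ embeds in $\fg\otimes R$
for some ring $R$.
\item[\rm(b)] $\fg$ satisfies no nonzero multilinear Lie identity.
\end{description}
\end{corollary}

\begin{proof}
A multilinear identity of $\fg$ holds in $\fg\otimes R$, and it fails in some
free nilpotent Lie algebra. So (a) implies (b).

Assume (b), and let $w$ be a nonzero element of $L$. Choose a word
$x_1\cdots x_n$ that occurs in $w$. The polynomial $f$ of (\ref{polar}) is a
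nonzero multilinear Lie polynomial, so there are $g_i\in\fg$ with
$f(g_1,\ldots,g_n)\neq0$. Send each generator $z$ of $L$ to
$\sum_{x_i=z}g_i\otimes\varepsilon_i$, where the $\varepsilon_i$ are commuting
variables of square zero. The resulting homomorphism does not annihilate $w$.
Taking a finite product of such rings, we obtain a homomorphism
$L\to\fg\otimes R$ that is injective on any prescribed finite-dimensional
subspace $V$. The embedding constructed for Theorem \ref{main} has image in
$V\otimes\fm$ for some such $V$, and (a) follows.
\end{proof}

\section{Maps into function spaces.}\label{spaces}

In this section $k=\Q$. Lie algebras are graded homologically and commutative
algebras cohomologically, so that $a\otimes r$ has degree $|a|-|r|$. We put
$|x|=|y|=2$. Then $L$, with zero differential, is the Quillen model of
$P=S^3\vee S^3$.

We use the following results from rational homotopy theory. A simply
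connected finite complex $X$ has a model $\fg$ which is a free differential
graded Lie algebra of finite type, in positive degrees, with
$H_{i-1}\fg=\pi_iX\otimes\Q$. Maps of models are realized by maps of rational
spaces \cite{Quillen,FHT}. A finite-dimensional graded-commutative algebra
$B=\Q\oplus\bar B$, with $\bar B$ in degrees at least 2, is the rational
cohomology of a simply connected formal finite complex $W$ \cite{FHT}.
Finally, for such a $W$ the universal cover of the null component of
$\Map_*(W,P_\Q)$ has the model $(L\otimes\bar B)_{\geq1}$, with zero
differential \cite{BFM,Berglund}.

For a finite-dimensional graded vector space $H$, let $\End(H)_{\geq1}$ be the
graded Lie algebra of endomorphisms of positive degree. We need graded
versions of Lemmas \ref{triangular} and \ref{embed}.

\begin{lemma}\label{gradedone}
There are a finite-dimensional $H$ and a map of differential graded Lie
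algebras $\fg\to\End(H)_{\geq1}$ which is injective on homology in degrees
less than $n$. Here the target has zero differential.
\end{lemma}

\begin{proof}
Let $E$ be the quotient of $U\fg$ by the differential ideal generated by the
elements of degree at least $n$. It is finite-dimensional, and its homology
$H$ is the part of $H_*(U\fg)=U(H_*\fg)$ in degrees less than $n$. Let $\fe$
be the differential graded Lie subalgebra of $\End(E)$ spanned by the elements
of degree at least 2 and the cycles of degree 1. Left multiplication gives a
map $\fg\to\fe$. It is injective on homology in degrees less than $n$, as one
sees by evaluating on $1\in H$.

Write $E$ as the direct sum of $H$ and an acyclic complex. Extension by zero
is a quasi-isomorphism $\End(H)_{\geq1}\to\fe$. Since $\fg$ is cofibrant, the
map $\fg\to\fe$ lifts up to homotopy to $\End(H)_{\geq1}$.
\end{proof}

\begin{lemma}\label{gradedtwo}
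There is a finite-dimensional graded-commutative algebra $B=\Q\oplus\bar B$,
with $\bar B$ in degrees at least $2$, such that $\End(H)_{\geq1}$ embeds in
$L\otimes\bar B$.
\end{lemma}

\begin{proof}
We may assume $\dim H\geq2$. Choose a homogeneous basis $h_0,\ldots,h_m$ with
non-increasing degrees, and put $\delta_i=|h_{i-1}|-|h_i|$. An endomorphism of
positive degree is a combination of the $E_{ij}$ with $i<j$, and $E_{ij}$ has
degree $\delta_{i+1}+\cdots+\delta_j$.

Let $\xi$ be the tensor in the proof of Lemma \ref{embed}. We are free to
apply an injective endomorphism of $L$ to all its factors, for instance
$x\mapsto(\ad x)^ry$, $y\mapsto(\ad x)^{r+1}y$. So we may assume that each
$V_i$ is a graded subspace concentrated in degrees at least $\delta_i+2$. Give
$V_i^*$ the dual grading. Then the ring $R$ of Lemma \ref{taut} is graded,
in even degrees, and each $u_i$ has degree zero.

Let $\varepsilon_1,\ldots,\varepsilon_m$ be graded-commuting variables with
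$\varepsilon_i^2=0$ and $|\varepsilon_i|=-\delta_i$. For a subset $S$ let
$\varepsilon_S$ be the product of the $\varepsilon_i$ with $i\in S$, in
increasing order. Put
\[
B=\bigoplus_S R_S\,\varepsilon_S .
\]
The summands with $S\neq\emptyset$ lie in degrees at least 2. The map
$E_{ij}\mapsto u_{ij}\,\varepsilon_{(i,j]}$ preserves degrees and is
injective. It preserves brackets by (\ref{assoc}), the multilinearity of $R$,
and the equation $\varepsilon_{(i,j]}\varepsilon_{(j,l]}=\varepsilon_{(i,l]}$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{top}.}
The two lemmas give a map $\fg\to(L\otimes\bar B)_{\geq1}$ which is injective
on homology in degrees less than $n$. Choose $W$ for $B$ as above. We obtain
a based map $X\to\Map_*(W,P_\Q)$ which is injective on $\pi_i\otimes\Q$ for
$2\leq i\leq n$.

Now $P_\Q$ is the telescope of the self-maps of $P$ that have degree $j!$ on
each sphere, for $j=1,2,\ldots$. Since $X\wedge W$ is a finite complex, the
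adjoint $X\wedge W\to P_\Q$ factors up to homotopy through one of the copies
of $P$ in the telescope. Our map therefore factors through $\Map_*(W,P)$, and
the first factor has the required property. \qed

\begin{remark}
The proof is entirely rational. It gives no information about torsion in the
homotopy groups of $X$.
\end{remark}

\section{Infinite chains.}\label{last}

The Lie words that appear in our chain of length $m$ become longer as $m$
increases. In this section we show that this cannot be avoided, even for the
first term of the chain. Let $F$ be a free Lie algebra over $k$, of any rank,
graded by word length.

\begin{proposition}\label{vanish}
Let $V\subset F$ be a subspace of finite dimension $r\geq1$, contained in the
span of the Lie words of length at most $d$. Suppose that $u\in V\otimes R$
commutes with elements $t_1,\ldots,t_r$ of $F\otimes R$ that involve only
words of length greater than $d$. Then
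$u\otimes t_1\otimes\cdots\otimes t_r=0$.
\end{proposition}

\begin{proof}
Choose finite-dimensional subspaces $W_s$ of $F$, in lengths greater than
$d$, with $t_s\in W_s\otimes R$. Put $M_s=[V,W_s]$. After applying an
arbitrary linear functional on $R$, it suffices to show that the brackets
$V\otimes W_s\to M_s$ have no common kernel on
$V\otimes W_1\otimes\cdots\otimes W_r$. For this we may assume that $k$ is
algebraically closed.

By the Shirshov--Witt theorem, $\ad a$ is injective on $W_s$ for every nonzero
$a\in V$. So on the projective space of lines in $V$, which has dimension
$r-1$, the transposed brackets give surjections of vector bundles
\[
\cO(-1)\otimes M_s^*\longrightarrow\cO\otimes W_s^* .
\]
Regard each of these as a complex with two terms. Form their tensor product
and twist by $\cO(1)$. The result is an exact sequence of vector bundles
\[
0\to K\to\mathcal F_r\to\cdots\to\mathcal F_1\to\mathcal F_0\to0
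\]
in which $\mathcal F_j$ is a sum of copies of $\cO(1-j)$. The map
\[
H^0(\mathcal F_1)\longrightarrow H^0(\mathcal F_0)
=V^*\otimes W_1^*\otimes\cdots\otimes W_r^*
\]
is, up to signs, the transpose of the sum of the $r$ brackets. We must show
that it is onto. Breaking the sequence into short exact sequences, we see
that this holds if $H^{j-1}(\mathcal F_j)=0$ for $2\leq j\leq r$ and
$H^r(K)=0$. The first condition is true because $H^i(\cO(-i))=0$ for $i\geq1$
on any projective space \cite[III.5.1]{Hartshorne}. The second is true for
reasons of dimension.
\end{proof}

\noindent{\bf Proof of Theorem \ref{infinite}.}
Suppose that $\fn_\infty$ embeds in $F\otimes R$, and let $u_i$ be the image
of $E_{i-1,i}$. Choose $V$, $r$ and $d$ as in Proposition \ref{vanish}, with
$u_1\in V\otimes R$. Put $i_s=2+s(d+1)$ for $0\leq s\leq r$, and let
$t_s=u_{i_{s-1},i_s}$ for $1\leq s\leq r$. Each $t_s$ is a bracket of $d+1$
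elements $u_j$ with $j\geq3$. It therefore commutes with $u_1$ and involves
only words of length greater than $d$. By the proposition,
$u_1\otimes t_1\otimes\cdots\otimes t_r=0$. But (\ref{assoc}) gives
\[
u_{0,i_r}=[u_1,[u_2,[t_1,[t_2,\ldots,[t_{r-1},t_r]\ldots]]]],
\]
and the right side is $R$-multilinear in $u_1,t_1,\ldots,t_r$. Hence the
image of $E_{0,i_r}$ is zero, which is a contradiction. \qed

\end{document}
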